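# A supersymmetric extension of NGT and the necessity of a second spin 3/2 field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when NGT (Nonsymmetric Gravitation Theory) can be embedded in a theory with unbroken supersymmetry in flat space. For massive NGT we construct, in closed form, an $N=1$ supergravity of which it is an exact consistent truncation. The spectrum about the vacuum is ghost free, and consists of the graviton multiplet and one complex massive multiplet of spins $(\frac32,1,1,\frac12)$. We also prove that a second spin $\frac32$ field is unavoidable, for massive and massless NGT, whatever the couplings and transformation laws. The massless theory has no ghost free extension.

## 1 Introduction

In Moffat's nonsymmetric gravitation theory [1], the gravitational field is a tensor $g_{\mu\nu}$ with both a symmetric and an antisymmetric part. The quantum of the latter is called the skewon. Damour, Deser and McCarthy [2] showed that the original, massless theory has ghosts coupled to the curvature, through a term containing the Riemann tensor and two skewon fields. Moffat then gave a massive version [3], whose linear approximation describes a graviton and a massive spin one particle, both of positive norm. This version still has instabilities on curved backgrounds [4].

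A nonsymmetric supergravity was considered in [5]. Ait Moussa [6] asked whether some locally supersymmetric theory has NGT as all or part of its bosonic sector. The model tried there has one gravitino, a spin $\frac12$ field and an extra scalar. For a particular family of gravitino Lagrangians and a fixed supersymmetry variation of the vierbein, the terms linear in the gravitino were shown not to cancel. Other couplings, transformation laws and field contents were left open, and we know of no later work that settles them.

Our aim is to answer the question without an ansatz. The main result is positive: massive NGT has a locally supersymmetric extension with a supersymmetric, ghost free Minkowski vacuum. This extension contains a massive spin $\frac32$ particle, and we show that every extension needs a second field of this spin. The no-go result of [6] thus holds for all couplings and transformation laws, and in the massive theory it is removed by enlarging the field content.

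We rely on several earlier ideas. The obstruction is a supersymmetric Ward identity [7]. Giannakis, Liu and Porrati [8] showed that supersymmetry fixes the gravitational quadrupole moment of a spin one particle in a massive vector multiplet, but leaves it free in a multiplet of superspin one. Trott [9] gives related restrictions on three-particle amplitudes, including the exclusion of a Riemann coupling for massless vector multiplets. We adapt this mechanism to NGT in a form that needs no positivity. In the construction we use $D$-terms with an arbitrary cofactor, as in [10], and a propagating $\theta^2$ component, as in [11]. Free actions for superspin one are known [12]. The one used here is designed so that the full nonlinear NGT Lagrangian can be attached to it.

Section 2 puts NGT in second order form. Section 3 defines an extension, presents the model and states the results. Sections 4 and 5 prove that the model contains NGT and is ghost free. Section 6 proves the no-go theorem, and section 7 concludes.

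## 2 Field structure and second order formulation of NGT

We use the signature $(-+++)$ and units $16\pi G_N=1$. The sign $\simeq$ means equality up to a divergence. Since we want a Minkowski vacuum, the cosmological constant is zero. With $g^{\mu\alpha}g_{\nu\alpha}=\delta^\mu_\nu$ and $W_\mu=W^\alpha_{[\mu\alpha]}$, the Lagrangian is

$$\mathcal L_{NGT}=\sqrt{-g}\,g^{\mu\nu}\Big(R_{\mu\nu}(W)-\frac{\sigma}{6}W_\mu W_\nu-\frac{m^2}{4}g_{[\mu\nu]}\Big),\tag{1}$$

$$R_{\mu\nu}(W)=\partial_\rho W^\rho_{\mu\nu}-\tfrac12\big(\partial_\nu W^\rho_{\mu\rho}+\partial_\mu W^\rho_{\nu\rho}\big)+W^\rho_{\alpha\rho}W^\alpha_{\mu\nu}-W^\alpha_{\mu\rho}W^\rho_{\alpha\nu}.$$

Massive NGT has $\sigma=1$ and $m>0$. Massless NGT has $\sigma=m=0$. In the massless case, the unsymmetrized Ricci tensor used in [6] gives the same theory after a linear redefinition of $W_\mu$.

Introduce a Lorentzian metric $G_{\mu\nu}$, a two-form $B$ and a tensor $Y$ by

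$$\sqrt{-g}\,g^{\mu\nu}=\sqrt{-G}\,(G^{\mu\nu}+B^{\mu\nu}),\qquad W^\rho_{\mu\nu}=\Gamma^\rho_{\mu\nu}(G)+Y^\rho_{\mu\nu}-\tfrac23\delta^\rho_\mu W_\nu .$$

Write $Y=S+T$, with $S$ symmetric and $T$ antisymmetric in the lower indices, so that $T^\alpha_{\mu\alpha}=0$. From now on indices, curvatures and $\nabla$ refer to $G$. We put $H=dB$ and $j^\mu=\nabla_\nu B^{\mu\nu}$. The vector $W_\mu$ drops out of the products of connections, and one finds

$$\begin{aligned}\frac{\mathcal L_{NGT}}{\sqrt{-G}}\simeq{}&R-T^{\rho\mu\nu}\nabla_\rho B_{\mu\nu}+(G^{\mu\nu}+B^{\mu\nu})\big(Y^\rho_{\alpha\rho}Y^\alpha_{\mu\nu}-Y^\alpha_{\mu\rho}Y^\rho_{\alpha\nu}\big)\\&-\tfrac23\,j\cdot W-\tfrac{\sigma}{6}W^2-m^2\,\mathcal V_B(B,B).\end{aligned}\tag{2}$$

Here, in matrix notation,

$$\mathcal V_B(\beta,\beta)=\tfrac14\sqrt{\det(1+B)}\;\beta^{\mu\nu}\big[\beta\,(1-B^2)^{-1}\big]_{\mu\nu}.$$

At $B=0$ the quadratic form in $Y$ is the sum of the nondegenerate Palatini form in $S$ and of

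$$-T_{\alpha\nu\rho}T^{\rho\alpha\nu}=-T_A^2+\tfrac12T_M^2,$$

where $T_A$ and $T_M$ are the totally antisymmetric and the traceless mixed parts of $T$. For $B$ near zero we can therefore eliminate $Y$ algebraically. The terms containing $Y$ become a quadratic form $\mathcal K^0_B(\nabla B,\nabla B)$, whose coefficients are rational functions of $B$.

To evaluate it at $B=0$, decompose $X_{\rho\mu\nu}=\nabla_\rho B_{\mu\nu}$ in the same way. One has $X_A=H/3$, and the trace part of $X$ has square $\frac23j^2$. The stationary point is $S=0$, $T_A=-\frac12X_A$, $T_M=X_M$, so that

$$\mathcal K^0_0=\tfrac14X_A^2-\tfrac12X_M^2=\tfrac1{12}H^2-\tfrac12X^2+\tfrac13j^2 .$$

Now use the Weitzenböck identity

$$X^2\simeq\tfrac13H^2+2j^2+R_{\mu\nu\rho\sigma}B^{\mu\nu}B^{\rho\sigma}-2R_{\mu\nu}B^{\mu\rho}B^\nu{}_\rho .$$

To second order in $B$ and $W$ it gives

$$\begin{aligned}\frac{\mathcal L_{NGT}}{\sqrt{-G}}\simeq{}&R-\tfrac1{12}H^2-\tfrac{m^2}{4}B_{\mu\nu}B^{\mu\nu}-\tfrac12R_{\mu\nu\rho\sigma}B^{\mu\nu}B^{\rho\sigma}+R_{\mu\nu}B^{\mu\rho}B^\nu{}_\rho\\&-\tfrac23j^2-\tfrac23\,j\cdot W-\tfrac\sigma6W^2 .\end{aligned}\tag{3}$$

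The Riemann term agrees with the one found in [2].

In the massive theory the equation for $W$ is exactly $W=-2j$, and the second line of (3) vanishes. Setting $\mathcal K_B=\mathcal K^0_B+\frac23j^2$, we obtain massive NGT in the exact form

$$\mathcal L_{NGT}\simeq\sqrt{-G}\,\big[R+\mathcal K_B(\nabla B,\nabla B)-m^2\mathcal V_B(B,B)\big].\tag{4}$$

We regard $\mathcal K_B$ and $\mathcal V_B$ as real symmetric bilinear forms, and work in the domain of $B$ where they are regular. In flat space $\mathcal K_0(\partial B,\partial B)\simeq-\frac1{12}H^2$.

## 3 The model

We first say what is being sought. A *supersymmetric extension* of NGT is a local, generally covariant theory, with action $I$ and finitely many tensor and spinor fields, that has the following properties.

1. NGT is a consistent truncation. That is, a local covariant substitution expresses the fields in terms of those of NGT. It turns $I$ into the NGT action, and the field equations of $I$ into linear combinations of the NGT equations and their derivatives.
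2. The Minkowski vacuum of NGT is invariant under supersymmetries of $I$. These are local in the fields, and their linear parts satisfy the $N=1$ super-Poincaré algebra on the linearized solutions, modulo gauge transformations.
3. There is no massless mode of helicity $\frac52$.

The number of derivatives is not restricted, and there may be further supersymmetries. Property 1 holds in particular when NGT is the whole bosonic sector. Some condition like property 2 is needed, since a goldstino makes any theory invariant under a nonlinearly realized, broken supersymmetry [13]. We call an extension *ghost free* if its linearization about the vacuum describes ordinary free particles, with simple poles and positive residues. This is the sense in which massive NGT is itself ghost free.

Our model is written in old minimal superspace, in the conventions of Wess and Bagger [14]. The supergravity component fields are $e^a_\mu$, $\psi_\mu$, $M$ and $b_a$. The torsion superfields are $\mathbf R$, $\mathbf G_a$ and $\mathbf W_{\alpha\beta\gamma}$, with $\mathbf R|\propto M$ and $\mathbf G_a|\propto b_a$. The pure supergravity action $I_{SG}$ is normalized so that its Einstein term is $\int e\,R$. It has a rigid $U(1)_R$ symmetry, with charges

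| $\mathcal D_\alpha$ | $\bar{\mathcal D}_{\dot\alpha}$ | $\mathbf R,\ M$ | $\mathbf W_{\alpha\beta\gamma},\ \psi^\alpha_\mu$ | $\mathbf G_a,\ b_a,\ e^a_\mu$ |
|---|---|---|---|---|
| $-1$ | $1$ | $2$ | $1$ | $0$ |

The algebra of covariant derivatives contains the relation

$$[\mathcal D_\alpha,\mathcal D_a]=t_{\alpha a}{}^\beta\,\mathcal D_\beta+(\text{terms in }\bar{\mathcal D}\text{ and in the Lorentz generators}),\tag{5}$$

where $t_{\alpha a}{}^\beta$ is linear in $\mathbf G$. Its trace $t_a=t_{\beta a}{}^\beta$ is a constant multiple of $\mathbf G_a$. We define

$$\hat\nabla_a=\mathcal D_a-t_a,\qquad \mathcal Q=\tfrac18\,\bar{\mathcal D}_{\dot\alpha}\mathcal D^2\bar{\mathcal D}^{\dot\alpha}-\tfrac1{16}\,\mathcal D^2\bar{\mathcal D}^2 .$$

The matter fields are three unconstrained complex superfields of charge 2: a two-form $U_{ab}$, a vector $V_a$ and a scalar $Z$. We form the combinations

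$$\mathbf B_{ab}=-\frac{1}{4\sqrt2}\big(\mathcal D^2U_{ab}+\bar{\mathcal D}^2\bar U_{ab}\big),\qquad V'_a=V_a+\hat\nabla^bU_{ba}-\hat\nabla_aZ .$$

The superfield $\mathbf B$ is real and neutral, and its lowest component will be the skewon. The action is

$$I=I_{SG}+\int d^4x\,d^4\theta\,E\,(L_1+L_2),\tag{6}$$

$$L_1=2\mathcal K_{\mathbf B}\big(\overline{\hat\nabla U},\hat\nabla U\big)-2m^2\,\mathcal V_{\mathbf B}(\bar U,U)-m^2\bar ZZ-\bar V'^aV'_a,$$

$$L_2=\operatorname{Re}\Big(\tfrac12\bar U^{ab}\mathcal QU_{ab}+\bar Z\mathcal QZ-\frac1{m^2}\bar V^a\mathcal QV_a\Big).$$

Since $L_1+L_2$ is a real, neutral, covariant scalar superfield, the action is locally supersymmetric off shell and invariant under $U(1)_R$. The term $L_1$ reproduces NGT. The term $L_2$ does not contribute to the NGT sector, and serves to remove the ghosts from the other components.

We shall prove the following results.

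**Theorem 1.** *The action (6) is a ghost free supersymmetric extension of massive NGT. Its spectrum consists of the graviton, the gravitino and one complex multiplet of mass $m$ and superspin one. This multiplet contains a Dirac spin $\frac32$ field, two complex spin one fields and a Dirac spin $\frac12$ field.*

**Theorem 2.** *Consider any supersymmetric extension of NGT, ghost free or not.*

*(a) For massive NGT, it has a spin $\frac32$ mode of mass $m$, and at least two bosons of mass $m$ and spin $\geq1$.*

*(b) For massless NGT, it has at least two massless modes of helicity $+\frac32$ and at least two of helicity $+1$. It is never ghost free.*

## 4 Terms linear in the additional fields

To establish property 1, we must show that no term of (6) is linear in the fields that we set to zero.

Let $\mathcal N$ be the set of configurations in which every charged component field vanishes. The variation of $I$ with respect to a charged field is itself charged, so it vanishes on $\mathcal N$. It is therefore enough to study the restriction of $I$ to $\mathcal N$.

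On $\mathcal N$ the lowest component of any charged covariant superfield is zero. The components of a superfield $X$ of charge 2 are $\mathcal D^r\bar{\mathcal D}^sX|$ with $0\le r,s\le2$, and they have charge $2-r+s$. The only neutral one is

$$[X]\equiv-\tfrac14\mathcal D^2X| .$$

The fields left on $\mathcal N$ are thus $e^a_\mu$, $b_a$, $\varphi=[U]$, $v=[V]$ and $z=[Z]$.

**Lemma.** *Let $X$ and $X'$ be covariant superfields of charge 2, and $O$ a neutral one, all with arbitrary vector indices. On $\mathcal N$, with the indices in (8) fully contracted,*

$$[OX]=O|\,[X],\tag{7}$$

$$\int d^4x\,d^4\theta\,E\,\bar X'X=\int d^4x\,e\,\overline{[X']}\,[X],\tag{8}$$

$$[\hat\nabla_aX]=\nabla_a[X],\tag{9}$$

$$[\mathcal QX]=0.\tag{10}$$

*Proof.* Equation (7) follows from the Leibniz rule, since $X|$ and $\mathcal D_\alpha X|$ are charged.

For (8) we use the density formula of [14]. When $\psi_\mu=M=0$, it states that

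$$\int d^4x\,d^4\theta\,E\,L=\frac1{16}\int d^4x\,e\;\mathcal D^2(\bar{\mathcal D}^2-8\mathbf R)L\big| .$$

Take $L=\bar X'X$ and distribute the derivatives. The factor containing $X$ is neutral only if it receives both $\mathcal D$'s and no $\bar{\mathcal D}$. The other factor is then $(\bar{\mathcal D}^2-8\mathbf R)\bar X'|$, and $\mathbf R|=0$. This gives (8).

For (9), move $\mathcal D_a$ to the left in $\mathcal D^2\mathcal D_aX$ by means of (5). Each commutator term has at most two spinor derivatives on $X$, and it survives on $\mathcal N$ only if it has two undotted ones. Such terms come only from the undifferentiated $t_{\alpha a}{}^\beta$, which acts on the antisymmetric pair of spinor indices through its trace. Hence

$$\mathcal D^2\mathcal D_aX|=\mathcal D_a\mathcal D^2X|+t_a\,\mathcal D^2X| .$$

With $\psi_\mu=0$ and the constraint $T_{ab}{}^c=0$ of [14], $\mathcal D_a$ acts on lowest components as the Levi-Civita derivative. Together with (7), this gives (9).

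Finally, $\bar{\mathcal D}_{\dot\alpha}X$ has charge 3, so all its components have charge at least 1. This superfield therefore vanishes identically on $\mathcal N$. Both terms of $\mathcal QX$ are derivatives of it, which proves (10). ∎

By (8) and (10), $L_2$ does not contribute on $\mathcal N$. Write $\varphi=(B+iC)/\sqrt2$ with $B$ and $C$ real, so that $\mathbf B|=B$. Put $v'_a=v_a+\nabla^b\varphi_{ba}-\nabla_az$, which is a local and invertible change of variable. Applying (7)–(9) to $L_1$, we find

$$\begin{aligned}I\big|_{\mathcal N}=\int d^4x\,e\,\Big\{&R+\mathcal K_B(\nabla B,\nabla B)-m^2\mathcal V_B(B,B)\\&+\mathcal K_B(\nabla C,\nabla C)-m^2\mathcal V_B(C,C)+\tfrac23b^ab_a-m^2\bar zz-\bar v'^av'_a\Big\}.\end{aligned}$$

The first line is the NGT Lagrangian (4). The second line is quadratic in $C$, $b$, $z$ and $v'$. Setting these four fields to zero solves their equations, and leaves exactly the action and the equations of NGT. This proves property 1. In particular, every solution of (4) is a solution of the supergravity (6).

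## 5 Terms quadratic in the fields

Flat superspace with $U=V=Z=0$ solves the field equations and is invariant under rigid supersymmetry, so property 2 holds. The matter action is at least quadratic in the matter fields. At the linear level it therefore decouples from pure supergravity, which describes the graviton and the gravitino. It remains to analyse the matter action in flat superspace.

Put $\mathcal P=\frac1{16}\bar D^2D^2$. The standard identities of the flat $D$-algebra [14] give

$$\mathcal Q=\mathcal P-\Box,\qquad\mathcal P^2=\Box\mathcal P,\qquad\bar D_{\dot\alpha}\mathcal P=0,$$

and $\mathcal P=\Box$ on chiral superfields. For $p$-forms we use the product $\langle\alpha,\beta\rangle=\frac1{p!}\int d^4x\,d^4\theta\,\bar\alpha\cdot\beta$. The adjoint of $d$ is denoted by $\delta$, so that $d\delta+\delta d=-\Box$. Let $\Psi=(U,Z)$ and

$$\mathsf dV=(dV,\delta V),\qquad\mathsf d^\dagger\Psi=\delta U+dZ,\qquad\mathsf d^\dagger\mathsf d=-\Box .$$

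The quadratic part of $L_1$ integrates to

$$\langle U,KU\rangle-m^2\langle Z,Z\rangle-\langle V',V'\rangle,\qquad K=\Box-m^2+d\delta,\quad V'=V-\mathsf d^\dagger\Psi .\tag{11}$$

On expanding the last term, the cross term between $U$ and $Z$ drops out because $\delta^2=0$. With $\Xi=(\Psi,V)$, expression (11) then equals $\langle\Xi,\mathcal O_+\Xi\rangle$, where

$$\mathcal O_+=\begin{pmatrix}\Box-m^2&\mathsf d\\ \mathsf d^\dagger&-1\end{pmatrix}.$$

The term $L_2$ adds $(\mathcal P-\Box)\mathsf M$ to this operator, with $\mathsf M=\operatorname{diag}(1,-m^{-2})$. The complete kinetic operator is thus

$$\mathcal O=\mathcal O_0+\mathcal P\,\mathsf M,\qquad\mathcal O_0=\mathcal O_+-\Box\,\mathsf M=\begin{pmatrix}-m^2&\mathsf d\\ \mathsf d^\dagger&-1+\Box/m^2\end{pmatrix}.$$

The Schur complement of the upper left block of $\mathcal O_0$ is

$$-1+\frac{\Box}{m^2}+\frac{\mathsf d^\dagger\mathsf d}{m^2}=-1 .$$

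Hence $\mathcal O_0^{-1}$ is a differential operator, with no poles. This is the purpose of the superfields $V$ and $Z$.

We can now solve $\mathcal O\,\Xi=0$. Applying $\bar D_{\dot\alpha}$ gives $\mathcal O_0\bar D_{\dot\alpha}\Xi=0$, so $\Xi$ is chiral. The equation then becomes $\mathcal O_+\Xi=0$, which by (11) means $KU=0$ and $Z=V'=0$. Since $\delta K=-m^2\delta$, the solutions are exactly those of

$$\bar D_{\dot\alpha}U_{ab}=0,\qquad\partial^aU_{ab}=0,\qquad(\Box-m^2)U_{ab}=0,\qquad V=Z=0 .$$

The components $U|$ and $D^2U|$ are two complex spin one fields. The component $D_\alpha U|$ carries spin $1\otimes\frac12=\frac32\oplus\frac12$. This is the multiplet announced in Theorem 1, and property 3 holds.

To check the norms, we compute the propagator. Using $\mathcal O\mathcal P=\mathcal P\mathcal O_+$, one verifies that

$$\mathcal O^{-1}=\mathcal O_0^{-1}-\mathcal P\,\mathcal O_+^{-1}\mathsf M\,\mathcal O_0^{-1}=\mathcal O_0^{-1}+\frac{\mathcal P}{\Box}\big(\mathcal O_+^{-1}-\mathcal O_0^{-1}\big).$$

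The first expression shows that the only poles are those of $\mathcal O_+^{-1}$. In particular there is none at $\Box=0$. By (11), these poles come from

$$K^{-1}=\frac{\Pi}{\Box-m^2},\qquad\Pi=1+\frac{d\delta}{m^2},$$

and they occur only in the $U\bar U$ block, because $\delta K^{-1}=-\delta/m^2$. The second expression then gives the pole part of the propagator:

$$\frac{\Pi}{m^2}\,\frac{\mathcal P}{\Box-m^2}.$$

The last factor is the $\Phi\bar\Phi$ propagator of an ordinary massive chiral superfield of positive norm. On shell and in the rest frame, $\Pi$ projects onto $U_{12}$, $U_{23}$ and $U_{31}$, on which $\frac12\bar U^{ab}U_{ab}$ is positive definite. The pole is therefore simple, and its residue is a positive multiple of that of three such chiral superfields. This completes the proof of Theorem 1.

## 6 Terms cubic in the fields

We now consider an arbitrary extension. The strategy is to find a graviton-skewon-skewon vertex which is nonzero in NGT, and which supersymmetry would force to vanish if the additional modes were absent.

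For a complex momentum $p\ne0$, let $\mathcal M(p)$ be the space of plane wave solutions of the linearized equations, modulo gauge transformations. It is finite dimensional, and the supercharges and the complexified little algebra act on it. The complex Lorentz group is transitive on each mass shell with the origin removed. The spins or helicities in $\mathcal M(p)$ are therefore the same as for real momenta.

For three modes whose momenta add up to zero, let $A(u_0,u_1,u_2)$ be the trilinear part of the Lagrangian. Expand the action as $I_2+I_3+\dots$, and a rigid supersymmetry as $\delta_0+\delta_1+\dots$, with $\delta_0$ linear in the fields. Invariance requires $\delta_0I_3+\delta_1I_2=0$, and the second term vanishes on linearized solutions. For every supercharge $q$ we thus have

$$A(qu_0,u_1,u_2)\pm A(u_0,qu_1,u_2)\pm A(u_0,u_1,qu_2)=0 .\tag{12}$$

The same argument applied to gauge invariance shows that $A$ vanishes if one of the modes is pure gauge. We shall use (12) in the following form.

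**(W)** *Suppose that $q$ annihilates $u_0$, $u_1$ and $u_2$, and that $\{q,q'\}=1$ at one of the three momenta for some supercharge $q'$. Then $A(u_0,u_1,u_2)=0$.*

Indeed, at that momentum $u_i=q(q'u_i)$, and it suffices to write (12) with $q'u_i$ in place of $u_i$.

By property 1, the linearized solutions of NGT are linearized solutions of the extension. The nonlinear part of the substitution enters the cubic action only multiplied by the linearized equations. So on NGT modes, $A$ can be computed from (3).

Fix a Weyl spinor $\eta$ and put $q=\eta^\alpha Q_\alpha$, with the chirality chosen so that $q$ raises helicity. The two-form associated with $\eta\otimes\eta$ can be written $e_1\wedge e_2$, where $e_1$ and $e_2$ span a totally null plane. Complete them to a basis with $e_i\cdot f_j=\delta_{ij}$ and $f_i\cdot f_j=0$. For any momentum $p$ define

$$a(p)=(e_2\cdot p)\,e_1-(e_1\cdot p)\,e_2,\qquad F(p)=p\wedge a(p).$$

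In spinor notation $a(p)\propto\eta\otimes(p\eta)$. We have $p\cdot a(p)=0$, and $a(p)\cdot a(p')=0$ for all $p$ and $p'$. Choose

$$p_0=f_1,\qquad p_1=f_2-\tfrac{m^2}{2}e_2,\qquad p_2=-p_0-p_1 .$$

Then $p_0^2=0$ and $p_1^2=p_2^2=-m^2$. The corresponding vectors are $a_0=-e_2$, $a_1=e_1$ and $a_2=e_2-e_1$. The three modes are

$$h_{\mu\nu}=a_{0\mu}a_{0\nu}\,e^{ip_0x},\qquad B_i=*F_i\,e^{ip_ix}\quad(i=1,2),$$

with $G_{\mu\nu}=\eta_{\mu\nu}+h_{\mu\nu}$ and $W=0$. They solve the linearized equations of (3), with $j=0$, in both versions of NGT.

We evaluate the terms of (3) in turn.

- The second line does not contribute, since each of its terms is a product of two factors that vanish at the linear level.
- The Ricci term does not contribute, since $h$ is on shell.
- Since $h$ is traceless, the mass and kinetic terms give multiples of $(\iota_{a_0}B_1)\cdot(\iota_{a_0}B_2)$ and $(\iota_{a_0}H_1)\cdot(\iota_{a_0}H_2)$, where $\iota$ denotes contraction. As $a_0$ is null, the Hodge duals can be removed from these products at the cost of a sign. Now $\iota_{a_0}F_i=(a_0\cdot p_i)a_i$ and $H_i\propto m^2*a_i$. The two products are thus proportional to $a_1\cdot a_2$ and $(a_0\cdot a_1)(a_0\cdot a_2)$, and both vanish.

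Only the Riemann term remains. The linearized curvature of $h$ is $\frac12F_{0\mu\nu}F_{0\rho\sigma}e^{ip_0x}$. The plane of $F_0$ is totally null, so $*F_0=\pm iF_0$. With all indices contracted,

$$F_0\cdot F_i=-2(p_0\cdot a_i)(a_0\cdot p_i)=2\qquad(i=1,2).\tag{13}$$

Hence

$$A(h,B_1,B_2)=-\tfrac12(F_0\cdot*F_1)(F_0\cdot*F_2)=2 .\tag{14}$$

In particular, none of the three modes is pure gauge in the extension.

We next record how helicity acts. For a null momentum $p=\lambda\otimes\tilde\lambda$, the condition $a(p)\ne0$ means that $\eta$ and $\lambda$ are independent. Choose any dotted spinor $\tilde\xi$ independent of $\tilde\lambda$, and assign to $\eta,\lambda,\tilde\lambda,\tilde\xi$ the weights $\frac12,-\frac12,\frac12,-\frac12$. This defines a generator of the little algebra of $p$, conjugate to the helicity. Both $a(p)$ and $F(p)\propto\tilde\lambda\otimes\tilde\lambda$ have weight one. The supercharge $\bar q=\tilde\xi\cdot\bar Q$ lowers the helicity by $\frac12$, and can be normalized so that $\{q,\bar q\}=1$ on $\mathcal M(p)$.

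It follows that $qh$ has helicity $\frac52$, so $qh=0$ by property 3. By (W) and (14), $q$ cannot annihilate both $B_1$ and $B_2$. The pairs $(p_1,\eta)$ and $(p_2,\eta)$ are related by a complex Lorentz transformation, up to the scale of $\eta$. Therefore

$$qB_1\ne0,\qquad qB_2\ne0 .\tag{15}$$

**The massive case.** The mode $B_1$ is quadratic in $\eta$, so $qB_1$ is cubic in $\eta$. It is the image of $\eta\otimes\eta\otimes\eta$ under a linear map from symmetric three-index spinors to $\mathcal M(p_1)$, and this map commutes with the little algebra. By (15) the map is nonzero, so $\mathcal M(p_1)$ contains spin $\frac32$.

At a massive momentum the supercharges form a nondegenerate Clifford algebra. Hence $\mathcal M(p_1)$ is a sum of the usual massive multiplets, whatever the signs of the norms. Those containing spin $\frac32$ are

$$(\tfrac32,1,1,\tfrac12),\qquad(2,\tfrac32,\tfrac32,1),\qquad(\tfrac52,2,2,\tfrac32).$$

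Each has two bosons of spin at least one. This proves part (a) of Theorem 2.

**The massless case.** Let $h'$ be the helicity 2 graviton of momentum $p_1$. It is nonzero in $\mathcal M(p_1)$, being related to $h$ by a complex Lorentz transformation. The modes $qB_1$ and $\bar qh'$ both have helicity $\frac32$. The first is nonzero and is annihilated by $q$, whereas $q(\bar qh')=h'\neq0$. They are therefore independent.

Suppose now that the modes of helicity one formed a one-dimensional space. The operators $q\bar q$ and $\bar qq$ are complementary projectors that preserve helicity, so one of them annihilates $B_i$. If $\bar qqB_i=0$, then $qB_i=q\bar qqB_i=0$, against (15). Hence $q\bar qB_i=0$, and so $\bar qB_i=\bar qq\bar qB_i=0$.

This holds for every $\tilde\xi$ independent of $\tilde\lambda_i$. By (13), we may take $\tilde\xi=\tilde\lambda_0$ for both $i=1$ and $i=2$. For this choice $\bar qh$ has helicity $\frac52$, and also vanishes. Applying (W) to $\bar q$, with $q$ as the second supercharge at $p_1$, we contradict (14). There are thus at least two modes of helicity one.

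Finally, we show that the ghost of massless NGT [2] persists in every extension. The linearized equations of (3) are

$$j=0,\qquad\Box B_{\mu\nu}=\tfrac43\,\partial_{[\mu}W_{\nu]}.\tag{16}$$

For a constant vector $n$ with $n\cdot p_1\ne0$, put $B'=*d\big[(n\cdot x)\,a_1e^{ip_1x}\big]$. Then $j=0$ and $\Box B'=-2(n\cdot p_1)B_1$. Since $*F_1=\pm iF_1$ when $m=0$, equation (16) is solved by taking $W$ proportional to $a_1e^{ip_1x}$. This solution is annihilated by $\Box^2$, while $\Box$ maps it to a nonzero multiple of $B_1$, which is not pure gauge. The mass operator therefore has a Jordan block, that is, a dipole ghost. This proves part (b).

**Corollary.** *Neither version of NGT has a supersymmetric extension whose fermions are one Rarita–Schwinger gravitino and any number of spin $\frac12$ fields. Nor does either version have one whose bosonic sector consists of NGT and scalar fields.*

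Indeed, spin $\frac12$ fields have no components of weight $\frac32$, so they neither supply such modes nor mix with them. The Rarita–Schwinger field has one mode of helicity $+\frac32$ and no massive mode. Likewise, scalars do not affect the modes of weight one. Massive NGT has a single massive spin one particle. In massless NGT, the plane wave solutions of (16) have $W$ pure gauge and contain each of the helicities $0,\pm1$ once.

The model of [6] falls under both statements, for every choice of interactions and transformation laws.

## 7 Conclusion

Among the two versions of NGT, exactly one has a ghost free extension with a supersymmetric Minkowski vacuum, namely the massive one. The action (6) is such an extension. It uses only the super-Poincaré group and finitely many fields, so the infinite-component spinors of $GL(4,\mathbb R)$ contemplated in [6] are not needed. The obstruction to smaller models is the Riemann coupling in (3), which requires the skewon to have a spin $\frac32$ partner.

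Sections 4 and 5 used only the regularity of $\mathcal K_B$ and $\mathcal V_B$ and their values at $B=0$. Theorem 1 therefore holds for every theory of the form (4) whose flat linearization is the massive two-form.

The results have three limitations. First, the absence of ghosts is a statement about the vacuum spectrum. Outside the NGT sector the action (6) has higher derivative interactions, and it inherits the curved space instabilities of NGT [4]. Second, Theorem 2 requires at least a Majorana spin $\frac32$ particle, while our model has a Dirac one, and we do not know whether the smaller multiplet suffices. Third, we have not treated a nonzero cosmological constant. A supersymmetric anti-de Sitter vacuum would break the $U(1)_R$ symmetry on which section 4 rests.

## References

[1] J. W. Moffat, *Phys. Rev.* **D19** (1979) 3554.

[2] T. Damour, S. Deser and J. McCarthy, *Phys. Rev.* **D45** (1992) R3289; *Phys. Rev.* **D47** (1993) 1541, gr-qc/9207003.

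[3] J. W. Moffat, *Phys. Lett.* **B355** (1995) 447, gr-qc/9411006.

[4] M. A. Clayton, *Class. Quant. Grav.* **13** (1996) 2851. T. Janssen and T. Prokopec, *Instabilities in the nonsymmetric theory of gravitation*, gr-qc/0604094.

[5] *N=1, D=4 Quantum Nonsymmetric supergravity*, hep-th/9911045.

[6] K. Ait Moussa, *On the (im)possibility of a supersymmetric extension of NGT*, hep-th/0104072.

[7] M. T. Grisaru, H. N. Pendleton and P. van Nieuwenhuizen, *Phys. Rev.* **D15** (1977) 996. For massive states, see R. H. Boels and C. Schwinn, *Phys. Rev.* **D84** (2011) 065006.

[8] I. Giannakis, J. T. Liu and M. Porrati, *Supersymmetry and gravitational quadrupoles*, hep-th/9909012.

[9] T. Trott, *Supersymmetry, supergravity and the consistency of on-shell massive superamplitudes*, arXiv:2608.04080.

[10] J. Khoury, J.-L. Lehners and B. Ovrut, arXiv:1012.3748. M. Koehn, J.-L. Lehners and B. Ovrut, arXiv:1207.3798.

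[11] T. Fujimori, M. Nitta and Y. Yamada, arXiv:1608.01843.

[12] V. I. Ogievetsky and E. Sokatchev, *J. Phys.* **A10** (1977) 2021. I. L. Buchbinder, S. J. Gates, W. D. Linch and J. Phillips, hep-th/0207243. I. L. Buchbinder, S. J. Gates, S. M. Kuzenko and J. Phillips, hep-th/0501199.

[13] T. E. Clark, S. T. Love, M. Nitta and T. ter Veldhuis, hep-th/0512078. I. Bandos, M. Heller, S. M. Kuzenko, L. Martucci and D. Sorokin, arXiv:1608.05908.

[14] J. Wess and J. Bagger, *Supersymmetry and Supergravity*, 2nd ed. (Princeton University Press, 1992), chapters IX and XV–XXI.
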